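\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dimloc}{dim_{loc}}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimh}{\underline{dim}_H}
\DeclareMathOperator{\diam}{diam}
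\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Scaling limits of invariant measures]{Scaling limits of invariant measures on self-conformal and self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scenery flow of every invariant measure on a self-conformal set in $\R^d$ converges almost everywhere to an ergodic fractal distribution. For an ergodic measure the limit is unique up to an orthogonal map. No separation or mixing is assumed, and the derivatives need only be Dini continuous. We also prove convergence, with a limit unique up to a linear map, for all self-affine measures with simple Lyapunov spectrum. Examples show that neither the Dini condition nor the simplicity of the spectrum can be dropped. Applications to normal numbers and convolutions are given.
\end{abstract}

\maketitle

\section{Introduction}

Much of the fine structure of a measure can be read off from what one sees while zooming in on a typical point. If $\mu$ is a Radon measure on $\R^d$, $x\in\spt\mu$, and $t\ge0$, then the \emph{magnification} $\mu_{x,t}$ is obtained by restricting $\mu$ to the closed ball $B(x,e^{-t})$, mapping this ball homothetically onto $B(0,1)$, and normalizing. The path $(\mu_{x,t})_{t\ge0}$ is the \emph{scenery} of $\mu$ at $x$, its time averages
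\[
  \langle\mu\rangle_{x,T}=\frac1T\int_0^T\delta_{\mu_{x,t}}\dd t
\]
form the \emph{scenery flow}, and their weak$^*$ accumulation points as $T\to\infty$ are the \emph{tangent distributions}. When the scenery flow converges to $P$, we say that $\mu$ \emph{generates} $P$ at $x$. When the same $P$ is generated at almost every point, $\mu$ is \emph{uniformly scaling}.

This notion is due to Gavish \cite{Gavish}, and its general theory to Hochman \cite{Hochman}. It was verified under the open set condition for self-similar measures in \cite{Gavish} and for quasi-Bernoulli measures on self-conformal subsets of the line by Hochman and Shmerkin \cite{HS15}, and under the weak separation condition for self-similar measures by Py\"or\"al\"a \cite{Pyorala22}. General ergodic measures have been studied in systems without overlaps, such as the maps $\times m$; see \cite{Hochman12}. The strongest earlier result we know of is that of B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a, and Wu \cite{BKPW}. They showed, with no separation condition, that a quasi-Bernoulli measure for a $\mathcal C^{1+\alpha}$ conformal system is uniformly scaling if $d=1$ or the maps are similarities. For nonlinear systems in higher dimensions, they proved that tangent distributions are averages of orthogonal images of one distribution, and that the scenery flow converges along a subsequence after a change of coordinates.

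Less is known in the self-affine case. Ferguson, Fraser, and Sahlsten \cite{FFS} treated Bedford--McMullen carpets, Kempton \cite{Kempton} certain separated planar measures with absolutely continuous projections, and \cite{BKPW} planar diagonal systems with the rectangular strong separation condition. The question of general reducible self-affine measures was left open in \cite{BKPW}.

In this article, we prove convergence of the scenery flow for all invariant measures of all conformal systems, under the optimal regularity assumption. We also prove it for self-affine measures with simple Lyapunov spectrum, in any dimension and with arbitrary overlaps.

To state the results, let $\Lambda$ be a finite set and $U\subset\R^d$ be bounded, open, and convex. A \emph{conformal iterated function system} is a tuple $\Phi=(f_i)_{i\in\Lambda}$ of injective $\mathcal C^1$ maps on $U$ such that $\overline{f_i(U)}\subset U$, each $Df_i(x)$ is a nonzero multiple of an orthogonal matrix, $\sup_{x,i}\|Df_i(x)\|<1$, and
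\begin{equation}\label{eq:dini}
  \|Df_i(x)-Df_i(x')\|\le\varpi(|x-x'|),\qquad\int_0^1\frac{\varpi(r)}{r}\dd r<\infty,
\end{equation}
for an increasing function $\varpi$. H\"older continuous derivatives satisfy this \emph{Dini condition}. Let $K$ be the attractor and $\Pi\colon\Lambda^\N\to K$ the canonical projection. A probability measure $\bar\mu$ on $\Lambda^\N$ is \emph{quasi-Bernoulli} if the masses of cylinders satisfy
\[
  C^{-1}\bar\mu([\iii])\bar\mu([\jjj])\le\bar\mu([\iii\jjj])\le C\bar\mu([\iii])\bar\mu([\jjj])
\]
for a constant $C$ and all finite words $\iii$ and $\jjj$. We call $\mu=\Pi_*\bar\mu$ an \emph{invariant}, \emph{ergodic}, or \emph{quasi-Bernoulli measure on $K$} if $\bar\mu$ is shift invariant, shift invariant and ergodic, or quasi-Bernoulli, respectively. Fractal distributions and their linear images are defined in \S\ref{sec:tangent}.

\begin{theorem}\label{thm:main}
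Let $\Phi$ be a conformal iterated function system on $\R^d$ with attractor $K$ and $\mu$ be an invariant measure on $K$. Then $\mu$ generates an ergodic fractal distribution $P_x$ at $\mu$-almost every $x$. If $\mu$ is ergodic, then there is a single ergodic fractal distribution $P$ such that, for $\mu$-almost every $x$,
\[
  P_x=(O_x)_*P
\]
for some orthogonal matrix $O_x$. If, in addition, all the derivatives $Df_i(x)$ are positive scalars, for example if $d=1$ and the maps are increasing, then $\mu$ is uniformly scaling.
\end{theorem}

The matrices $O_x$ are needed: as Fraser and Pollicott \cite{FP} observed, a circular arc is self-conformal. For quasi-Bernoulli measures they can be removed by one change of coordinates. The next result contains \cite[Theorem 1.1]{BKPW} and eliminates the subsequence from \cite[Theorem 1.3]{BKPW}.

\begin{theorem}\label{thm:qb}
Let $\Phi$ be a conformal iterated function system on $\R^d$ with attractor $K$ and $\mu$ be a quasi-Bernoulli measure on $K$. Then there is a conformal $\mathcal C^1$ diffeomorphism $h\colon U\to h(U)$ such that $h_*\mu$ is uniformly scaling and generates an ergodic fractal distribution. If $d=1$ or the maps are similarities, then $h$ can be taken to be the identity.
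\end{theorem}

An \emph{affine iterated function system} consists of maps $f_i(x)=A_ix+a_i$ with $A_i\in GL_d(\R)$ and $\|A_i\|<1$. The \emph{Lyapunov exponents} $\chi_1\le\dots\le\chi_d$ of an ergodic or quasi-Bernoulli measure are the almost sure exponential decay rates of the singular values of $A_{\omega_0}\cdots A_{\omega_{n-1}}$. The spectrum is \emph{simple} if they are distinct.

\begin{theorem}\label{thm:affine}
Let $\Phi$ be an affine iterated function system on $\R^d$ with attractor $K$ and $\mu$ be a quasi-Bernoulli measure on $K$ with simple Lyapunov spectrum. Then there is an ergodic fractal distribution $P$ such that, at $\mu$-almost every $x$, the measure $\mu$ generates $(M_x)_*P$ for some $M_x\in GL_d(\R)$. If the matrices $A_i$ are upper triangular and their $k$th diagonal entries have exponent $\chi_k$ for every $k$, then $\mu$ is uniformly scaling.
\end{theorem}

After a permutation of coordinates, the last assertion covers all diagonal systems with simple spectrum. The order of the exponents matters, since the attractor of the triangular maps $(x/2,y/4)$ and $((x+1)/2,(2x+y+1)/4)$ is an arc of a parabola. The following result shows that the assumptions on regularity and on the spectrum are needed.

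\begin{theorem}\label{thm:examples}
The scenery flow diverges almost everywhere for a uniform Bernoulli measure on the attractor of each of the following systems.
\begin{enumerate}
\item Given any concave modulus of continuity $\varpi$ with $\int_0^1\varpi(r)r^{-1}\dd r=\infty$, a suitable strongly separated system of three increasing $\mathcal C^1$ contractions on $\R$ whose derivatives are positive and have modulus of continuity $\varpi$.
\item The system $f_1(x,y)=(\frac x3,\frac y9)$, $f_2(x,y)=(\frac{x+8}9,\frac{y+2}3)$ on $\R^2$.
\end{enumerate}
\end{theorem}

The second example is diagonal and satisfies the rectangular strong separation condition, but its exponents are equal. Thus the first assertion of \cite[Proposition 6.1]{BKPW}, in the version of August 2023, also requires simple spectrum. The projection theorem of that paper assumes this and is not affected.

Our proofs observe the random point through Gaussian noise. The key result is Proposition \ref{prop:limit}. Using the same noise at all scales turns the magnifications, conditioned on an ever more distant past, into a reverse martingale, whatever the overlaps. Its limit is a stationary model for the scenery. A Pythagorean identity, Lemma \ref{lem:pythagoras}, then shows that conditioning which costs no dimension does not change the scenery.

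Several ingredients have a history. The principle just mentioned is the content of \cite[Proposition 3.4]{BKPW}, where it is proved in an averaged form using entropy. Conditioning on the past is used in \cite{Hochman12,Feng}, and our limit is analogous to a leafwise measure. Lemma \ref{lem:dimension} is a pointwise form of the relation between information and mean square error \cite{GSV,Verdu,WV}, and the Brownian observation in Lemma \ref{lem:pythagoras} is that of stochastic localization \cite{Eldan}. The linearization in Lemma \ref{lem:linear} goes back to Sullivan; see \cite{BF}. Product structures in planar self-affine magnifications appear in \cite{FFS,Kempton,BKPW,Pyorala24}, and the reduction to tail $\sigma$-algebras in Lemma \ref{lem:tail} follows an idea of Derrien and Lesigne \cite{DL}.

We do not know whether the convergence in Theorem \ref{thm:affine} holds for all ergodic measures with simple spectrum. We do prove, in Proposition \ref{prop:product}, that their sceneries are asymptotically products. What remains is a problem on the pointwise convergence of multiple ergodic averages, which we solve only in the quasi-Bernoulli case.

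Finally, we give two applications. Suppose that $d=1$, the maps are increasing, and $\bar\mu$ is ergodic. Let $\Sigma(\Phi,\bar\mu)\subset\R$ be the set of eigenfrequencies of the suspension flow over the natural extension of $\bar\mu$ with roof $\omega\mapsto-\log f'_{\omega_0}(\Pi(\omega_1\omega_2\cdots))$. Recall that $\mu$ is exact-dimensional \cite{FengHu}. A number is \emph{$\beta$-normal} if its orbit under $x\mapsto\beta x\bmod1$ equidistributes for the absolutely continuous invariant measure.

\begin{theorem}\label{thm:applications}
Let $\Phi$ and $\Psi$ be conformal iterated function systems of increasing maps on $\R$, and let $\mu$ and $\nu$ be the projections of ergodic measures $\bar\mu$ and $\bar\nu$ to their attractors.
\begin{enumerate}
\item If $\dim\mu>0$, $\beta>1$ is a Pisot number, and $\Sigma(\Phi,\bar\mu)$ contains no nonzero integer multiple of $1/\log\beta$, then $h_*\mu$-almost every point is $\beta$-normal for every $\mathcal C^1$ diffeomorphism $h$ of $\R$.
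\item If $\Sigma(\Phi,\bar\mu)\cap\Sigma(\Psi,\bar\nu)=\{0\}$, then $\dim(\mu*\nu)=\min\{1,\dim\mu+\dim\nu\}$.
\end{enumerate}
\end{theorem}

These are counterparts for ergodic measures of \cite[Theorems 1.4 and 1.5]{BKPW}. For related results, see \cite{HS12,HS15}.

Preliminaries are gathered in \S\ref{sec:prelim}. Theorems \ref{thm:main} and \ref{thm:qb} are proved in \S\ref{sec:conformal}, Theorem \ref{thm:applications} in \S\ref{sec:applications}, Theorem \ref{thm:affine} in \S\ref{sec:affine}, and Theorem \ref{thm:examples} in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We write $\dimloc(\mu,x)$ for the limit of $\log\mu(B(x,r))/\log r$ as $r\to0$ and $\udimloc(\mu,x)$ for the upper limit. Statements about measurability are understood modulo null sets. If $Y$ is a random vector and $\cF$ is a $\sigma$-algebra, then the \emph{centred law} of $Y$ given $\cF$ is the conditional law of $Y$ given $\cF$, translated by $-Y$. Its support almost surely contains the origin.

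\begin{lemma}\label{lem:slln}
If a real process $(\xi_t)_{t\ge0}$ satisfies $\E\xi_t^2\le C$ and $\E(\int_0^T\xi_t\dd t)^2\le CT$ for all $t$ and $T$, then $\frac1T\int_0^T\xi_t\dd t\to0$ almost surely.
\end{lemma}

\begin{proof}
Both $n^{-2}\int_0^{n^2}\xi_t\dd t$ and $n^{-2}\int_{n^2}^{(n+1)^2}|\xi_t|\dd t$ have second moment $O(n^{-2})$, so they tend to zero almost surely.
\end{proof}

\subsection{Symbolic space}

Let $\Omega=\Lambda^\Z$, let $\sigma$ be the left shift, and let $m$ be the invariant measure on $\Omega$ extending an invariant measure $\bar\mu$. The random vector
\[
  X(\omega)=\Pi(\omega_0\omega_1\cdots)=\lim_{n\to\infty}f_{\omega_0}\circ\dots\circ f_{\omega_n}(x_0),
\]
where $x_0\in K$ is fixed, has law $\mu$ and satisfies $X(\omega)=f_{\omega_0}(X(\sigma\omega))$. The \emph{past} and the \emph{future} of $\omega$ are $(\omega_n)_{n<0}$ and $(\omega_n)_{n\ge0}$. Let $\cP$ be the $\sigma$-algebra generated by the past and $\cP_n=\sigma^{-n}\cP$.

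If $\bar\mu$ is quasi-Bernoulli, then any limit of the averages of its shifts is an equivalent ergodic quasi-Bernoulli measure. By the Lebesgue--Besicovitch differentiation theorem, equivalent measures have the same tangent distributions almost everywhere. We therefore assume that quasi-Bernoulli measures are ergodic. Their defining inequality then gives
\begin{equation}\label{eq:localproduct}
  m\sim m^-\times m^+,
\end{equation}
where $m^-$ and $m^+$ are the laws of the past and the future.

\subsection{Tangent distributions}\label{sec:tangent}

Let $\cR$ be the set of Radon measures on $\R^d$ whose support contains the origin, with proportional measures identified. We write $\eta_n\to\eta$ if $c_n\eta_n\to\eta$ vaguely for some $c_n>0$. The normalization $\int(1-|v|)_+\dd\eta(v)=1$ shows that $\cR$ is a Polish space. The group $GL_d(\R)$ acts continuously on $\cR$, and $S_t$ denotes the action of $v\mapsto e^tv$. For $x\in\spt\mu$, let $\mu^{x,t}\in\cR$ be the image of $\mu$ under $z\mapsto e^t(z-x)$.

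A path $(\eta_t)_{t\ge0}$ in $\cR$ \emph{equidistributes} for $Q$ if $\frac1T\int_0^T\delta_{\eta_t}\dd t\to Q$ weakly. Suppose that $(\mu^{x,t})$ equidistributes for $Q$. Then $Q$ is $(S_t)$-invariant, and $\mu$ generates at $x$ the \emph{restriction} of $Q$, that is, its image under $\eta\mapsto\eta_{0,0}$. Indeed, a measure charges only countably many spheres centred at the origin, so $\eta\mapsto\int_0^1F(\eta_{0,s})\dd s$ is continuous on $\cR$ whenever $F$ is continuous. An invariant distribution is determined by its restriction \cite[\S1.2]{Hochman}, and we identify the two. This also defines the linear images $M_*P$.

An invariant $Q$ is a \emph{fractal distribution} if a Borel set is $Q$-null precisely when it omits $\eta^{x,0}$ for $Q$-almost every $\eta$ and $\eta$-almost every $x$. It is \emph{ergodic} if it is ergodic under $(S_t)$. By \cite[Theorem 1.7]{Hochman}, all tangent distributions of a Radon measure $\mu$ are fractal distributions at $\mu$-almost every point; see \cite{KSS} for the independence of the norm. Hence we only have to prove equidistribution and ergodicity.

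For two paths in $\cR$, we write $\eta_t\simeq\lambda_t$ if for every $\eps>0$ there is a set $J\subset[0,\infty)$ of lower density at least $1-\eps$ with the following property: every sequence in $J$ tending to infinity has a subsequence along which $\eta_t$ and $\lambda_t$ converge in $\cR$ to a common limit. This relation is symmetric and transitive. A path is \emph{tight} if $\lambda_t\simeq\lambda_t$.

\begin{lemma}\label{lem:paths}
Suppose that $\eta_t\simeq\lambda_t$.
\begin{enumerate}
\item If $(\lambda_t)$ equidistributes for $Q$, then so does $(\eta_t)$.
\item Let $M\in GL_d(\R)$, $c>0$, and let $g_t\colon\spt\eta_t\to\R^d$ be continuous with $g_t(0)=0$ and $|g_t(v)|\ge c|v|$. If $g_t-M\to0$ uniformly on bounded sets, then $(g_t)_*\eta_t\simeq M_*\lambda_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is bounded and continuous, then $F(\eta_t)-F(\lambda_t)\to0$ as $t\to\infty$ in $J$. This gives (1). For (2), note that $\eta_{t_n}\to\zeta$ and $t_n\to\infty$ imply $(g_{t_n})_*\eta_{t_n}\to M_*\zeta$.
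\end{proof}

In particular, taking $g_t(v)=e^t(h(x+e^{-t}v)-h(x))$ for a bi-Lipschitz $\mathcal C^1$ diffeomorphism $h$, we see that
\begin{equation}\label{eq:diffeo}
  \mu^{x,t}\simeq\lambda_t\quad\Longleftrightarrow\quad(h_*\mu)^{h(x),t}\simeq Dh(x)_*\lambda_t.
\end{equation}

\subsection{Suspension flows}\label{sec:suspension}

Let $G$ be the group of linear similarities of $\R^d$. Let $\cA$ be a $\sigma$-algebra on $\Omega$ such that $\cA_n=\sigma^{-n}\cA$ increases with $n$. Let $\rho\colon\Omega\to G$ be $\cA_1$-measurable with $e^{-C}\le\|\rho\|\le e^{-c}$, where $0<c\le C$. Define $\rho^{(n)}$ for $n\in\Z$ by $\rho^{(0)}=I$ and $\rho^{(n+1)}(\omega)=\rho^{(n)}(\omega)\rho(\sigma^n\omega)$, and put
\[
  n(\omega,g)=\min\{n\in\Z:\|g\rho^{(n)}(\omega)\|<1\},\qquad g\in G.
\]
Let $\hat\Omega$ be the quotient of $\Omega\times G$ by the identification of $(\omega,g)$ with $(\sigma\omega,g\rho(\omega))$. We regard functions on $\hat\Omega$ as functions on $\Omega\times G$ that respect this identification. The set $D=\{n(\omega,g)=1\}$ is a fundamental domain, and we let $\hat m$ be the normalized restriction to $D$ of the product of $m$ and Haar measure. The group $G$ acts on $\hat\Omega$ by left multiplication and preserves $\hat m$. The flow $\phi_t(\omega,g)=(\omega,e^tg)$ is an extension, by the orthogonal group, of the suspension flow with roof $-\log\|\rho\|$.

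The set $D$ belongs to $\cA_1\otimes\mathcal B(G)$. Let $\hat\cA_0$ be the trace of this $\sigma$-algebra on $D$, let $\hat\cA_t=\phi_t^{-1}\hat\cA_0$, and let $\cT=\bigcap_t\hat\cA_t$ be the \emph{tail}.

\begin{lemma}\label{lem:suspension}
The $\sigma$-algebras $\hat\cA_t$ increase with $t$, and the following hold for bounded measurable functions $F$ on $\hat\Omega$.
\begin{enumerate}
\item For almost every $g$ with $\|e^tg\|\ge1$, the function $n(\cdot,e^tg)$ is a stopping time for $(\cA_n)_{n\ge0}$ and $\E[F\mid\hat\cA_t](\cdot,g)=\E[F(\cdot,g)\mid\cA_{n(\cdot,e^tg)}]$.
\item If $F$ is $\cT$-measurable, then $F(\cdot,g)$ is $\cA$-measurable for almost every $g$.
\item If $\cA=\cP$, then $\hat\cA_t$ increases to the full $\sigma$-algebra, and every flow invariant $F$ is $\cT$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\hat\cA_t$-measurable functions are the $\cA_1\otimes\mathcal B(G)$-measurable functions of
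\[
  (\sigma^k\omega,\,e^tg\rho^{(k)}(\omega)),\qquad k=n(\omega,e^tg)-1.
\]
When $k\le0$, both $k$ and $\rho^{(k)}(\omega)$ are determined by $g$ and $\cA$, and $\sigma^{-k}\cA_1=\cA_{k+1}$. Taking $(\omega,g)\in D$ and $t\le0$ gives $\hat\cA_t\subset\hat\cA_0$, and hence monotonicity. Taking $\|e^tg\|<1$, so that $k\le-1$, gives (2). If $\|e^tg\|\ge1$, then $k\ge0$, and both the event that $k$ takes a given value and the matrix $\rho^{(k)}$ are $\cA_{k+1}$-measurable. On $D$, conditioning on $\hat\cA_0$ means conditioning on $\cA_1$ with $g$ fixed, so shifting by $k$ gives (1). The first part of (3) follows from (1) by martingale convergence. If $F$ is invariant, then $\|\E[F\mid\hat\cA_t]\|_2$ does not depend on $t$. It therefore equals $\|F\|_2$, which proves the second part.
\end{proof}

\section{Invariant measures on self-conformal sets generate distributions}\label{sec:conformal}

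This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:qb}. We first encode measures as vectors in a Hilbert space. Let $\gamma$ be the standard Gaussian measure on $\R^d$ and $\|\cdot\|$ the norm of $L^2(\gamma)$. For a path $(u_t)$ of scalar or vector valued functions in $L^2(\gamma)$, define the seminorm
\[
  \|u_t\|_*=\limsup_{T\to\infty}\Bigl(\frac1T\int_0^T\|u_t\|^2\dd t\Bigr)^{1/2}.
\]
For a nonzero Radon measure $\eta$, let
\[
  \Psi_\eta(y)=\log\int e^{y\cdot v-|v|^2/2}\dd\eta(v).
\]
If this convex function is finite everywhere, let $\eta[y]$ be the probability measure proportional to $e^{y\cdot v-|v|^2/2}\dd\eta(v)$, and let
\[
  b(\eta)(y)=\nabla\Psi_\eta(y)=\int v\dd\eta[y](v)
\]
be its barycentre. The function $b(\eta)$ determines the Laplace transform of $\eta[0]$. Hence $b(\eta)=b(\lambda)$ if and only if $\eta$ and $\lambda$ are proportional.

Suppose that $W$ is a bounded random vector with centred law $\eta$ given $\cF$, that $y$ is a standard Gaussian vector independent of $(W,\cF)$, and that $\cG$ is generated by $\cF$ and $W+y$. By Bayes' formula, the centred law of $W$ given $\cG$ is $\eta[y]$. Thus the conditional law of $y$ given $\cG$ is the image of $\eta[y]$ under $v\mapsto y-v$, and
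\begin{equation}\label{eq:bayes}
  b(\eta)(y)=\E[W\mid\cG]-W=y-\E[y\mid\cG].
\end{equation}

\begin{lemma}\label{lem:compact}
\begin{enumerate}
\item If $\sup_n\|b(\eta_n)\|<\infty$, then there is a nonzero Radon measure $\eta$ such that, along a subsequence, $\eta_n[y]\to\eta[y]$ weakly and $b(\eta_n)(y)\to b(\eta)(y)$ for every $y$. In particular, suitable multiples of $\eta_n$ converge vaguely to $\eta$.
\item If $(\lambda_t)$ is tight, $\|b(\lambda_t)\|_*<\infty$, and $(\eta_t)$ is a path in $\cR$ with $\|b(\eta_t)-b(\lambda_t)\|_*=0$, then $\eta_t\simeq\lambda_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize so that $\Psi_{\eta_n}(0)=0$. By convexity, $\Psi_{\eta_n}(y)\le y\cdot b(\eta_n)(y)$, and $\Psi_{\eta_n}(y)$ is at most the average of $\Psi_{\eta_n}$ over $B(y,1)$. Hence the Laplace transforms of the measures $\eta_n[0]$ are bounded at every point, uniformly in $n$. These measures therefore form a tight family for which every function $(1+|v|)e^{y\cdot v}$ is uniformly integrable. This proves (1).

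For (2), choose a set $J$ of lower density at least $1-\eps$ which witnesses tightness, on which $\|b(\lambda_t)\|$ is bounded, and along which $\|b(\eta_t)-b(\lambda_t)\|\to0$. Every sequence tending to infinity in $J$ has a subsequence along which $\lambda_t$ converges in $\cR$ and both paths converge as in (1). The two limits have the same barycentre function, so they are proportional.
\end{proof}

\begin{lemma}\label{lem:dimension}
Let $\mu$ be a compactly supported probability measure and $x\in\spt\mu$. Then $\|b(\mu^{x,t})\|_*^2\le\udimloc(\mu,x)$. Moreover, for $0\le s<\infty$,
\[
  \lim_{T\to\infty}\frac1T\int_0^T\|b(\mu^{x,t})\|^2\dd t=s\quad\Longleftrightarrow\quad\dimloc(\mu,x)=s.
\]
\end{lemma}

\begin{proof}
Regard $\mu^{x,t}$ as a probability measure. Write $\Psi_t$ and $b_t$ for the associated functions, and $\Theta(t)=\int\Psi_t\dd\gamma$. Differentiation gives
\[
  \partial_t\Psi_t(y)=y\cdot b_t(y)-\int|v|^2\dd\mu^{x,t}[y],\qquad\operatorname{div}b_t(y)=\int|v|^2\dd\mu^{x,t}[y]-|b_t(y)|^2.
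\]
Since $\int y\cdot b_t\dd\gamma=\int\operatorname{div}b_t\dd\gamma$, it follows that $\Theta'(t)=-\|b_t\|^2$. Jensen's inequality and the bound $y\cdot v-|v|^2/2\le|y|^2-|v|^2/4$ give
\[
  \log\mu(B(x,e^{-T}))-\tfrac12\le\Psi_T(0)\le\Theta(T)\le d+\log\bigl(\mu(B(x,Te^{-T}))+e^{-T^2/4}\bigr).
\]
Both claims follow on dividing by $T$.
\end{proof}

The next lemma compares the scenery of a measure with those of its conditional measures.

\begin{lemma}\label{lem:pythagoras}
Let $X$ be a bounded random vector with law $\mu$, let $(\cF_t)_{t\ge0}$ be an increasing family of $\sigma$-algebras, and let $\zeta_t$ be a jointly measurable version of the centred law of $X$ given $\cF_t$. Fix $k$, and let $\alpha_t$ and $\beta_t$ be the $k$th coordinates of $b(\mu^{X,t})$ and $b(S_t\zeta_t)$. Then, almost surely,
\[
  \lim_{T\to\infty}\frac1T\int_0^T\bigl(\|\alpha_t\|^2-\|\beta_t\|^2-\|\alpha_t-\beta_t\|^2\bigr)\dd t=0.
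\]
\end{lemma}

\begin{proof}
Let $\mathsf B$ be an independent standard Brownian motion in $\R^d$. Put $y_t=e^t\mathsf B(e^{-2t})$ and $Z_t=X+e^{-t}y_t$, and let $\cG_t$ be generated by $\cF_t$ and $(Z_s)_{s\le t}$. This is a filtration. The increments $Z_s-Z_t$, $s\le t$, are independent of $(X,\cF_t,y_t)$, so \eqref{eq:bayes} gives
\[
  \beta_t(y_t)=e^t(\hat X_t-X^k),\qquad\hat X_t=\E[X^k\mid\cG_t],
\]
where $X^k$ is the $k$th coordinate of $X$. It also shows that $\Delta_t=\alpha_t(y_t)-\beta_t(y_t)$ is $\cG_t$-measurable, and that $\Delta_t$ and $\beta_t(y_t)$ are bounded in $L^4$ uniformly in $t$.

Let $\xi_t=\Delta_t\beta_t(y_t)$. Then $\E[\xi_t\mid\cG_t]=0$, and for $s<t$,
\[
  \xi_s=e^s\Delta_s(\hat X_s-\hat X_t)+e^{s-t}\Delta_s\beta_t(y_t).
\]
The first term is $\cG_t$-measurable, so $|\E\xi_s\xi_t|=O(e^{s-t})$. Thus $(\xi_t)$ satisfies the hypotheses of Lemma \ref{lem:slln}. By Jensen's inequality, so does its average over $\mathsf B$, which is the inner product $\langle\alpha_t-\beta_t,\beta_t\rangle$. Twice this inner product is the integrand in the statement.
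\end{proof}

We now construct the limiting scenery. Let $\cA$ and $\rho$ be as in \S\ref{sec:suspension}, and let $Y\colon\Omega\to\R^d$ be a bounded random vector such that
\begin{equation}\label{eq:recursion}
  Y-\rho\,(Y\circ\sigma)\quad\text{is $\cA_1$-measurable}.
\end{equation}
Let $\eta_0^\omega$ be the centred law of $Y$ given $\cA$, and put
\[
  \eta_n^\omega=\rho^{(n)}(\omega)_*\eta_0^{\sigma^n\omega},\qquad n\in\Z.
\]
For $n\ge0$, this is the centred law of $Y$ given $\cA_n$, by \eqref{eq:recursion}.

\begin{proposition}\label{prop:limit}
For $m$-almost every $\omega$, the limit $\lambda^\omega=\lim_{n\to-\infty}\eta_n^\omega$ exists in $\cR$, satisfies $\lambda^\omega=\rho(\omega)_*\lambda^{\sigma\omega}$, and has the following properties.
\begin{enumerate}
\item The path $(S_t\lambda^\omega)$ is tight and equidistributes for an ergodic distribution $Q_\omega$.
\item We have
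\[
  \lim_{\ell\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\sup\bigl\{\|b(S_t\eta_n^\omega)-b(S_t\lambda^\omega)\|^2:e^t\|\rho^{(n)}(\omega)\|\ge e^\ell\bigr\}\dd t=0.
\]
\item We have $S_t\eta_0^\omega\simeq S_t\lambda^\omega$ and $\frac1T\int_0^T\|b(S_t\lambda^\omega)\|^2\dd t\to\dimloc(\eta_0^\omega,0)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $(\hat\Omega,\hat m)$, identified with $D$. Define $\hat Y(\omega,g)=gY(\omega)$ on $D$. Its centred law given $\hat\cA_0$ is $g_*\eta^\omega_{n(\omega,g)}$, and this expression respects the identification. Let $W_t=e^t\,\hat Y\circ\phi_{-t}$ for $t\ge0$. By invariance of $\hat m$, the centred law of $W_t$ given $\hat\cA_{-t}$ is
\[
  \hat\eta_t=g_*\eta^\omega_{n(\omega,e^{-t}g)}.
\]
On $D$ we have $W_t=g\rho^{(k)}(\omega)Y(\sigma^k\omega)$ with $k=n(\omega,e^{-t}g)-1\le0$. Iterating \eqref{eq:recursion} shows that $W_t-W_0$ is $\hat\cA_0$-measurable. Composing with the flow, we find that $W_{s+t}-W_s$ is $\hat\cA_{-s}$-measurable for all $s,t\ge0$.

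Let $y$ be one independent standard Gaussian vector, and let $\cG_j$ be generated by $\hat\cA_{-cj}$ and $W_{cj}+y$. The preceding observation shows that $\cG_{j+1}\subset\cG_j$. By \eqref{eq:bayes},
\[
  b(\hat\eta_{cj})(y)=y-\E[y\mid\cG_j].
\]
The reverse martingale theorem and Doob's inequality show that this sequence converges almost surely and is dominated in $L^2(\hat m\times\gamma)$. Denoting the limit by $b_\infty$, we obtain
\begin{equation}\label{eq:doob}
  \lim_{J\to\infty}\int\sup_{j\ge J}\|b(\hat\eta_{cj})-b_\infty\|^2\dd\hat m=0.
\end{equation}
By Lemma \ref{lem:compact}(1), there is almost surely a measure $\hat\lambda$, unique up to a factor, such that $b(\hat\lambda)=b_\infty$ and $\hat\eta_{cj}[y]\to\hat\lambda[y]$ for every $y$. The conditional laws of $y$ given $\cG_j$ converge to its conditional law given $\bigcap_j\cG_j$. The latter is therefore the image of $\hat\lambda[y]$ under $v\mapsto y-v$. Since its support almost surely contains $y$, we have $0\in\spt\hat\lambda$. Thus $\hat\eta_{cj}\to\hat\lambda$ in $\cR$.

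As $\|\rho\|\le e^{-c}$, the index $n(\omega,e^{-cj}g)$ runs through all integers at most $1$. Hence $\lambda^\omega$ exists and $\hat\lambda=g_*\lambda^\omega$. Its equivariance follows from $\eta_n^\omega=\rho(\omega)_*\eta_{n-1}^{\sigma\omega}$. In particular, $\hat\lambda\circ\phi_t=S_t\hat\lambda$.

Apply the ergodic theorem and the ergodic decomposition to the flow. For almost every $(\omega,g)$, the path $(S_t\hat\lambda)$ equidistributes for the image of an ergodic component of $\hat m$. It is tight, because the law of $\hat\lambda$ is carried by a countable union of compact sets. Applying $g^{-1}$ gives (1).

For (2), consider the function
\[
  \delta_\ell(\omega,g)=\sup\bigl\{\|b(g_*\eta_n^\omega)-b(g_*\lambda^\omega)\|^2:\|g\rho^{(n)}(\omega)\|\ge e^\ell\bigr\}
\]
on $\hat\Omega$. It depends on $g$ only through $\|g\|$. On $D$, every index in this supremum has the form $n(\omega,e^{-cj}g)$ with $cj>\ell$. Hence $\int\delta_\ell\dd\hat m$ decreases to zero by \eqref{eq:doob}, and (2) follows from the ergodic theorem.

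Finally, $\|b(\hat\lambda)\|^2$ is integrable, so its time averages converge to a finite limit. Taking $n=0$ in (2) gives $\|b(S_t\eta_0^\omega)-b(S_t\lambda^\omega)\|_*=0$. Now (3) follows from Lemmas \ref{lem:compact}(2) and \ref{lem:dimension}.
\end{proof}

Let $\Phi$ now be conformal. The Dini condition is used only in the following lemma.

\begin{lemma}\label{lem:linear}
After replacing $U$ by a slightly smaller convex set, there are bi-Lipschitz conformal $\mathcal C^1$ maps $h_\omega\colon U\to\R^d$, uniformly bounded and depending measurably on the past of $\omega$ only, such that
\[
  h_\omega\circ f_{\omega_0}=a(\omega)+\rho(\omega)h_{\sigma\omega}.
\]
Here $a$ and $\rho\colon\Omega\to G$ are $\cP_1$-measurable, and $\|\rho\|$ is bounded away from $0$ and $1$. If $d=1$ or the maps $f_i$ are similarities, then $Dh_\omega$ is a positive scalar. If all $Df_i$ are positive scalars, then so are $Dh_\omega$ and $\rho$.
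\end{lemma}

\begin{proof}
By shrinking $U$, we may assume that the maps $f_i$ are bi-Lipschitz. Let $\theta=\sup_{x,i}\|Df_i(x)\|$, and note that $\eps_n=\varpi(\theta^n\diam U)$ is summable by \eqref{eq:dini}. Put
\[
  F_n=f_{\omega_{-n}}\circ\dots\circ f_{\omega_{-1}},\qquad h_n(x)=DF_n(x_0)^{-1}(F_n(x)-F_n(x_0)).
\]
Conjugation by a similarity preserves the operator norm, so the chain rule gives $Dh_{n+1}=(I+O(\eps_n))Dh_n$ uniformly on $U$. Thus $h_n$ converges in $\mathcal C^1$ to a conformal map, and $\|Dh_n\|$ is bounded away from zero and infinity, uniformly in $n$ and $\omega$. Moreover,
\[
  \frac{|f_i(x)-f_i(x')|}{\|Df_i(x)\|\,|x-x'|}=1+O(\varpi(|x-x'|)),
\]
and the left-hand side is bounded away from zero. Multiplying these ratios along orbits shows that the maps $h_n$ are uniformly bi-Lipschitz.

Let $h_\omega$ be the limit, multiplied by a positive constant so that $\sup_U\|Dh_\omega\|=1$. Both $h_\omega\circ f_{\omega_0}$ and $h_{\sigma\omega}$ are limits of the maps $F_n\circ f_{\omega_0}$ followed by similarities. They therefore differ by a similarity, whose linear part $\rho(\omega)$ satisfies
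\begin{equation}\label{eq:cohomology}
  Dh_\omega(f_{\omega_0}(x))Df_{\omega_0}(x)=\rho(\omega)Dh_{\sigma\omega}(x).
\end{equation}
Taking the supremum of the norms over $x$ shows that $\|\rho\|\le\theta$ and that $\|\rho\|$ is bounded away from zero. The remaining claims are clear from the construction.
\end{proof}

Let $\nu^\omega$ be the conditional law of $X$ given the past.

\begin{lemma}\label{lem:past}
For $m$-almost every $\omega$, we have $\udimloc(\mu,X(\omega))\le\udimloc(\nu^\omega,X(\omega))$.
\end{lemma}

\begin{proof}
Let $p_n(\omega)$ be the measure of the cylinder $[\omega_0\cdots\omega_{n-1}]$ and $q_n(\omega)$ its conditional measure given the past. By the Shannon--McMillan--Breiman theorem and the ergodic theorem, $-\frac1n\log p_n$ and $-\frac1n\log q_n$ have the same almost sure limit, namely the ergodic average of $-\log q_1$. Hence, for each $\eps>0$, the sets
\[
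  E_N=\{q_n\le e^{\eps n}p_n\text{ for all }n\ge N\}
\]
increase to a set of full measure.

Fix a typical past, and let $\nu'\le\nu^\omega$ be the image under $X$ of the conditional measure restricted to $E_N$. Given a small $r>0$, let $n\ge N$ be the least integer with $\theta^n\diam K\le r$, where $\theta$ is as above. A cylinder of length $n$ whose projection meets $B(x,r)$ projects into $B(x,2r)$. Summing over such cylinders gives
\[
  \nu'(B(x,r))\le e^{\eps n}\mu(B(x,2r)).
\]
At $\nu'$-almost every $x$, the ratio $\nu'(B(x,r))/\nu^\omega(B(x,r))$ has a positive limit. At these points, $\udimloc(\mu,x)\le\udimloc(\nu^\omega,x)+\eps/|\log\theta|$. Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:linear}, the vector $Y(\omega)=h_\omega(X(\omega))$ satisfies \eqref{eq:recursion} with $\cA=\cP$. Its conditional law given the past is $(h_\omega)_*\nu^\omega$. Fix a typical $\omega$ and write $x=X(\omega)$. By Proposition \ref{prop:limit}(3) and \eqref{eq:diffeo}, the local dimension $s=\dimloc(\nu^\omega,x)$ exists, is finite, and
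\[
  (\nu^\omega)^{x,t}\simeq(Dh_\omega(x)^{-1})_*S_t\lambda^\omega.
\]
In particular, the path on the left is tight. Apply Lemma \ref{lem:pythagoras} with $\cF_t=\cP$ and sum over the coordinates. Together with Lemmas \ref{lem:dimension} and \ref{lem:past}, this gives
\[
  \|b(\mu^{x,t})-b((\nu^\omega)^{x,t})\|_*^2\le\udimloc(\mu,x)-s\le0.
\]
By Lemma \ref{lem:compact}(2), we conclude that
\begin{equation}\label{eq:conformal}
  \mu^{x,t}\simeq(Dh_\omega(x)^{-1})_*S_t\lambda^\omega.
\end{equation}
Thus $\mu$ generates the ergodic distribution $P_x=(Dh_\omega(x)^{-1})_*Q_\omega$ at $x$. It is a fractal distribution for almost every $x$, as recalled in \S\ref{sec:tangent}.

Positive scalars fix $Q_\omega$, and $Q_\omega=\rho(\omega)_*Q_{\sigma\omega}$. Hence the orbit of $Q_\omega$ under the orthogonal group is a $\sigma$-invariant function of $\omega$, and it contains $P_x$. This function takes values in the separable metric space of compact sets of distributions, so it is almost surely constant when $m$ is ergodic. If all $Df_i$ are positive scalars, then $P_x=Q_\omega=Q_{\sigma\omega}$, which is almost surely constant as well.
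\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qb}]
The function $(\omega,g)\mapsto g_*Q_\omega$ on $\hat\Omega$ is flow invariant. By Lemma \ref{lem:suspension}(2) and (3), $Q_\omega$ depends only on the past. By \eqref{eq:localproduct} and Fubini's theorem, we can fix a past for which \eqref{eq:conformal} and Proposition \ref{prop:limit}(1) hold for $m^+$-almost every future. Let $h=h_\omega$ and $Q=Q_\omega$ for this past. By \eqref{eq:diffeo}, the measure $h_*\mu$ generates $Q$ at $h(x)$ for $\mu$-almost every $x$. If $d=1$ or the maps are similarities, then $Dh$ is a positive scalar, so $\mu$ itself generates $Q$ almost everywhere.
\end{proof}

\section{Normal numbers and dissonance of ergodic measures}\label{sec:applications}

We use two known results. Let $\eta$ be a uniformly scaling measure that generates an ergodic fractal distribution $P$.

First, suppose that $d=1$, $\dim\eta>0$, and $\beta$ is a Pisot number. If no nonzero integer multiple of $1/\log\beta$ is an eigenfrequency of $(P,(S_t))$, then every image of $\eta$ under a $\mathcal C^1$ diffeomorphism is carried by $\beta$-normal numbers \cite[Theorems 1.1 and 1.2]{HS15}.

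Second, for a nonzero linear map $\pi\colon\R^d\to\R$, let $E_P(\pi)=\int\ldimh\pi_*\zeta\dd P(\zeta)$, where $\ldimh$ is the lower Hausdorff dimension. Then $\ldimh\pi_*\eta\ge E_P(\pi)$ for every $\pi$, and $E_P(\pi)=\min\{1,\dim\eta\}$ for almost every $\pi$; see \cite{HS12} and \cite[\S\S1.5--1.6]{Hochman}.

\begin{proof}[Proof of Theorem \ref{thm:applications}]
Since $\rho>0$, the part of $\hat\Omega$ where $g>0$ is the suspension with roof $-\log\rho$. By \eqref{eq:cohomology} with $x=X(\sigma\omega)$, this roof is cohomologous to the one defining $\Sigma(\Phi,\bar\mu)$. The distribution $Q$ generated by $\mu$ is a factor of this flow, so its eigenfrequencies belong to $\Sigma(\Phi,\bar\mu)$. This proves (1).

In (2), the two suspension flows have no common nonzero eigenfrequency, so their product is ergodic. Let $Q'$ be the distribution generated by $\nu$, and let $P$ be the image of $Q\times Q'$ under the formation of product measures. Then $P$ is ergodic and invariant under all positive diagonal matrices. By the ergodic theorem and this invariance, the product of the two limiting paths in Proposition \ref{prop:limit} equidistributes for $P$ for almost every pair of sequences. By \eqref{eq:conformal}, the measure $\mu\times\nu$ generates $P$ almost everywhere.

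The same invariance makes $E_P$ constant on the open set of maps $(x,y)\mapsto ax+by$ with $a,b>0$. Its value there must be $\min\{1,\dim\mu+\dim\nu\}$. This is therefore a lower bound for the local dimensions of $\mu*\nu$ almost everywhere. The matching upper bound holds for every Lipschitz image of $\mu\times\nu$ in $\R$.
\end{proof}

\section{Self-affine measures}\label{sec:affine}

This section is devoted to Theorem \ref{thm:affine}. Let $\Phi$ be affine, let $m$ be ergodic with exponents $\chi_1<\dots<\chi_d$, and write $A^{(n)}(\omega)=A_{\omega_0}\cdots A_{\omega_{n-1}}$. Oseledets' theorem gives a splitting of $\R^d$ into lines $E_k(\omega)=A_{\omega_0}E_k(\sigma\omega)$ such that $A^{(n)}(\omega)$ contracts $E_k(\sigma^n\omega)$ by $e^{-\chi_kn+o(n)}$. The angles of the splitting decay at most subexponentially along orbits. The spaces $V_k=E_{k+1}\oplus\dots\oplus E_d$ depend only on the past, and the spaces $W_k=E_1\oplus\dots\oplus E_k$ only on the future.

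Choose $\cP$-measurable unit vectors $u_k\in V_{k-1}\cap V_k^\perp$, and let $e_k\in E_k$ satisfy $e_k\cdot u_k=1$. Let $L(\omega)$ be the matrix with columns $e_1(\omega),\dots,e_d(\omega)$. In the orthonormal bases $(u_k(\sigma\omega))$ and $(u_k(\omega))$, the map $A_{\omega_0}$ has a lower triangular, $\cP_1$-measurable matrix. Its diagonal entries $\rho_k(\omega)$ have modulus bounded away from $0$ and $1$, say $|\rho_k|\ge e^{-C}$, and
\[
  A_{\omega_0}e_k(\sigma\omega)=\rho_k(\omega)e_k(\omega),\qquad|\rho_k^{(n)}(\omega)|=e^{-\chi_kn+o(n)}.
\]
Expanding in the basis $(e_l(\sigma^n\omega))_{l\ge k}$, we find that, as $n\to\infty$,
\begin{equation}\label{eq:thin}
  A^{(n)}(\omega)v=\rho_k^{(n)}(\omega)\bigl((v\cdot u_k(\sigma^n\omega))\,e_k(\omega)+o(1)\bigr)
\end{equation}
uniformly for bounded $v\in V_{k-1}(\sigma^n\omega)$.

Let $Y_k=X\cdot u_k$, and let $\cA^k$ be generated by $\cP$ and $Y_1,\dots,Y_{k-1}$. By triangularity, $\cA^k\subset\sigma^{-1}\cA^k$, and \eqref{eq:recursion} holds for $Y_k$, $\rho_k$, and $\cA^k$. Proposition \ref{prop:limit} thus provides measures $\eta_{k,n}^\omega$ and $\lambda_k^\omega$ on $\R$. Define the stopping times
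\[
  n_k(t)=\min\{n\ge0:|\rho_k^{(n)}|<e^{-t}\},
\]
and note that $n_k(t)/t\to1/\chi_k$ almost surely.

We need the Ledrappier--Young formula of Feng \cite[Theorems 1.2--1.4]{Feng}. In our notation, it states that the conditional law of $Y_k$ given $\cA^k$ is almost surely exact-dimensional, with a constant dimension $s_k$, and that $\mu$ is exact-dimensional with
\begin{equation}\label{eq:LY}
  \dim\mu=s_1+\dots+s_d.
\end{equation}

\begin{proposition}\label{prop:product}
For every ergodic $m$ with simple spectrum and $m$-almost every $\omega$,
\[
  \mu^{X(\omega),t}\simeq L(\omega)_*S_t(\lambda_1^\omega\times\dots\times\lambda_d^\omega).
\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_1^\omega\times\dots\times\lambda_d^\omega$ and $s=\dim\mu$. The $k$th coordinate of $b(S_t\lambda)(y)$ is $b(S_t\lambda_k^\omega)(y_k)$. By Proposition \ref{prop:limit} and \eqref{eq:LY}, the path $(S_t\lambda)$ is tight and
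\begin{equation}\label{eq:norm}
  \frac1T\int_0^T\|b(S_t\lambda)\|^2\dd t\to s.
\end{equation}
Let $\zeta_{k,n}^\omega$ be the centred law of $X$ given $\cA^k_n$. It is the image under $A^{(n)}(\omega)$ of $\zeta_{k,0}^{\sigma^n\omega}$, which is supported on $V_{k-1}(\sigma^n\omega)\cap B(0,\diam K)$.

For $\ell\in\N$ and an invertible rational matrix $M$, put $\alpha_t=b((M^{-1})_*\mu^{X(\omega),t})$. Let $\beta_t$ be the vector valued function whose $k$th coordinate is the $k$th coordinate of
\[
  b\bigl((M^{-1})_*S_t\zeta^\omega_{k,n}\bigr),\qquad n=n_k(t-\ell-C).
\]
For each $k$, apply Lemma \ref{lem:pythagoras} to the $k$th coordinate of $M^{-1}X$, with the stopped $\sigma$-algebras $\cF_t=\cA^k_{n_k(t-\ell-C)}$. Summing over $k$ and using Lemma \ref{lem:dimension}, we obtain
\begin{equation}\label{eq:sum}
  \|\alpha_t-\beta_t\|_*^2=s-\liminf_{T\to\infty}\frac1T\int_0^T\|\beta_t\|^2\dd t
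\end{equation}
almost surely, simultaneously for all $\ell$ and $M$.

Fix a typical $\omega$ and $\eps>0$. For large $t$, our choice of $n$ gives $e^\ell\le e^t|\rho_k^{(n)}(\omega)|<e^{\ell+C}$. By Proposition \ref{prop:limit}(2), we can fix $\ell$ so large that
\[
  \|b(S_t\eta_{k,n}^\omega)-b(S_t\lambda_k^\omega)\|_*<\frac{\eps}{2d}
\]
for all $k$. Now take $M$ close to $L(\omega)$, so that $M^{-1}e_k(\omega)$ is close to the $k$th standard basis vector. By \eqref{eq:thin}, for large $t$ the probability measure $(M^{-1})_*S_t\zeta_{k,n}^\omega$ is supported in a ball depending only on $\ell$, and is as close as we wish to the copy of $S_t\eta_{k,n}^\omega$ on the $k$th axis. On probability measures supported in a fixed ball, $b$ is uniformly continuous from the weak topology to $L^2(\gamma)$. Hence
\[
  \|\beta_t-b(S_t\lambda)\|_*<\eps
\]
whenever $M$ is sufficiently close to $L(\omega)$. By \eqref{eq:norm} and \eqref{eq:sum}, it follows that $\|\alpha_t-\beta_t\|_*^2\le2\eps\sqrt s$.

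We can therefore find matrices $M_j\to L(\omega)$ and times $T_j\uparrow\infty$ such that
\[
  \frac1T\int_0^T\|b((M_j^{-1})_*\mu^{X(\omega),t})-b(S_t\lambda)\|^2\dd t\le2^{-j}\qquad\text{for all }T\ge T_j.
\]
Put $M(t)=M_j$ on $[T_j,T_{j+1})$. Then $\|b((M(t)^{-1})_*\mu^{X(\omega),t})-b(S_t\lambda)\|_*=0$. Lemmas \ref{lem:compact}(2) and \ref{lem:paths}(2) finish the proof.
\end{proof}

It remains to study the joint statistics of the $d$ factors, which are driven by the same sequence at different speeds. Let $(\hat\Omega_k,\hat m_k)$ be the suspension associated with $\rho_k$, where $G=\R^*=\R\setminus\{0\}$. From now on, its filtration $(\hat\cP_t^k)$ and tail $\cT_k$ are those defined by $\cA=\cP$. Since $m$ is ergodic, for every $F\in L^1(\hat m_k)$ and almost every $\omega$,
\begin{equation}\label{eq:birkhoff}
  \frac1T\int_0^T\bigl(|F(\omega,e^t)|+|F(\omega,-e^t)|\bigr)\dd t\to2\|F\|_{L^1}.
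\end{equation}

\begin{lemma}\label{lem:tail}
Let $F_k$ be bounded measurable functions on $\hat\Omega_k$ and $\bar F_k=\E[F_k\mid\cT_k]$. Then, almost surely,
\[
  \frac1T\int_0^T\Bigl(\prod_{k=1}^dF_k(\omega,e^t)-\prod_{k=1}^d\bar F_k(\omega,e^t)\Bigr)\dd t\to0.
\]
\end{lemma}

\begin{proof}
By telescoping, it suffices to consider $\prod_{l<k}\bar F_l\cdot(F_k-\bar F_k)\cdot\prod_{l>k}F_l$ for each $k$. Write $F_l^r=\E[F_l\mid\hat\cP^l_r]$. As $r\to\infty$, we have $F_l^r\to F_l$ and $F_l^{-r}\to\bar F_l$ in $L^1$. In view of \eqref{eq:birkhoff}, it is enough to show that, for fixed $r>0$, the averages of
\[
  \xi_t=\Bigl(\prod_{l<k}\bar F_l\cdot(F_k^r-F_k^{-r})\cdot\prod_{l>k}F_l^r\Bigr)(\omega,e^t)\;\mathbf 1\{t\ge r,\ n_l(t+r)\le n_k(t-r)\text{ for all }l>k\}
\]
tend to zero. Here the indicator is harmless: it equals $1$ for all large $t$, since $\chi_l>\chi_k$ when $l>k$.

We use Lemma \ref{lem:suspension}(1) and (2), for almost every $t\ge r$. The factors with $l<k$ are $\cP$-measurable. The product of the indicator and the factors with $l>k$ is $\cP_{n_k(t-r)}$-measurable. The middle factor is $\cP_{n_k(t+r)}$-measurable and has conditional mean zero given $\cP_{n_k(t-r)}$. Hence $\E\xi_s\xi_t=0$ for almost all $s,t$ with $|s-t|\ge2r$, and Lemma \ref{lem:slln} applies.
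\end{proof}

The quasi-Bernoulli property enters through the following Hopf argument.

\begin{lemma}\label{lem:periodic}
Suppose that $m$ is quasi-Bernoulli. For each $k$, there are a closed subgroup $\Gamma_k\subset\R^*$ with compact quotient and a $\cP$-measurable function $w_k\colon\Omega\to\R^*$ such that $\cT_k$ is generated by the function $\theta_k(\omega,g)=gw_k(\omega)\Gamma_k$.
\end{lemma}

\begin{proof}
Let $F$ be a bounded function generating $\cT_k$. For functions $u$ and $v$ on $\R^*$, write $u\equiv v$ if the Ces\`aro means of $|u-v|(e^t)$ and $|u-v|(-e^t)$ tend to zero. This relation is preserved by dilations of $\R^*$.

Choose unit vectors $u_k^+\in W_k\cap W_{k-1}^\perp$ depending only on the future, and put
\[
  \rho^+(\omega)=u_k^+(\omega)\cdot A_{\omega_0}u_k^+(\sigma\omega),\qquad\kappa=e_k\cdot u_k^+\ne0.
\]
Then $\rho^+$ depends only on the future, $|\rho^+|$ is bounded away from $0$ and $1$, and $\kappa(\sigma\omega)\rho^+(\omega)=\kappa(\omega)\rho_k(\omega)$. Thus $F^+(\omega,g)=F(\omega,g\kappa(\omega))$ is a function on the suspension defined by $\rho^+$.

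On the fundamental domain of that suspension, approximate $F^+$ in $L^1$ by functions $F_j^+$ depending only on $g$ and $(\omega_n)_{n\ge-j}$. If $\omega$ and $\omega'$ have the same future, then $F_j^+(\omega,g)=F_j^+(\omega',g)$ for all large $|g|$. By \eqref{eq:birkhoff} for $\rho^+$, there is therefore a set of full measure in which any two sequences with the same future satisfy $F^+(\omega,\cdot)\equiv F^+(\omega',\cdot)$.

On the other hand, $F(\omega,\cdot)$ depends only on the past by Lemma \ref{lem:suspension}(2). Using \eqref{eq:localproduct}, fix a typical past, and let $u$ be the corresponding function on $\R^*$. Let $\omega'$ be obtained from $\omega$ by substituting this past. Then, almost surely,
\[
  F(\omega,\cdot)\equiv u(q(\omega)\,\cdot\,),\qquad q(\omega)=\kappa(\omega')/\kappa(\omega).
\]
Since $F(\omega,g)=F(\sigma^n\omega,g\rho_k^{(n)}(\omega))$, we get $u(p\,\cdot\,)\equiv u$ for
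\[
  p=q(\sigma^n\omega)\rho_k^{(n)}(\omega)/q(\omega).
\]
By Poincar\'e recurrence, we can choose $\omega$ and $n$ so that $|p|<1$. For this fixed $p$, we have $F(\omega,p\,\cdot\,)\equiv F(\omega,\cdot)$ for almost all $\omega$. By \eqref{eq:birkhoff}, it follows that $F(\omega,pg)=F(\omega,g)$ almost everywhere.

The action of $\R^*$ on $\hat\Omega_k$ is ergodic and preserves $\cT_k$. We have shown that its action on $\cT_k$ factors through the compact group $\R^*/p^\Z$. An ergodic action of a compact group is essentially transitive, so $\cT_k$ is generated by an equivariant map $\theta_k$ onto a compact quotient $\R^*/\Gamma_k$. Equivariance gives the stated form of $\theta_k$, and Lemma \ref{lem:suspension}(2) allows us to choose $w_k$ to be $\cP$-measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Consider the equivariant function $(\omega,g)\mapsto g_*\lambda_k^\omega$ on $\hat\Omega_k$. By Lemma \ref{lem:periodic}, its conditional law given $\theta_k=a\Gamma_k$ is $a_*Q_k$ for a $\Gamma_k$-invariant distribution $Q_k$. Let $H$ be the closure of the image of $\{(e^t,\dots,e^t):t\in\R\}$ in the compact group $\prod_k\R^*/\Gamma_k$, and define
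\[
  Q=\int_Ha_*(Q_1\times\dots\times Q_d)\dd a,
\]
where the integral is with respect to normalized Haar measure. We identify tuples of measures with their products, and elements of $(\R^*)^d$ with diagonal matrices.

Apply Lemma \ref{lem:tail} to $F_k(\omega,g)=\varphi_k(g_*\lambda_k^\omega)$, where the $\varphi_k$ range over a countable family of bounded continuous functions whose products determine weak convergence. We have
\[
  \bar F_k(\omega,e^t)=\int\varphi_k\dd\bigl((e^tw_k(\omega))_*Q_k\bigr).
\]
This is a continuous function of the point $e^tw_k(\omega)\Gamma_k$. Since the one-parameter subgroup equidistributes in $H$, the path $S_t(\lambda_1^\omega\times\dots\times\lambda_d^\omega)$ almost surely equidistributes for $w(\omega)_*Q$, where $w=(w_1,\dots,w_d)$. By Proposition \ref{prop:product}, the measure $\mu$ generates
\begin{equation}\label{eq:affinelimit}
  (L(\omega)w(\omega))_*Q
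\end{equation}
at $X(\omega)$.

To see that $Q$ is ergodic, consider the diagonal flow on $\prod_k\hat\Omega_k$ with the product measure. As in Lemma \ref{lem:suspension}(3), its invariant functions are measurable with respect to $\bigcap_t\bigotimes_k\hat\cP_t^k$, which equals $\bigotimes_k\cT_k$ by independence. Its ergodic components are therefore obtained by conditioning on the coset of $H$ containing $(\theta_1,\dots,\theta_d)$. Their images are the distributions $a_*Q$. Almost all of these are ergodic, and since diagonal matrices commute with $S_t$, so is $Q$. We may take $P$ to be the distribution \eqref{eq:affinelimit} for one typical $\omega$.

In the triangular case of the theorem, $W_k$ is the span of the first $k$ standard basis vectors. Then $E_k=V_{k-1}\cap W_k$, and hence $L$, depends only on the past. Thus \eqref{eq:affinelimit} depends only on the past. It also depends only on the future, being the distribution generated at $X(\omega)$. By \eqref{eq:localproduct}, it is almost surely constant.
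\end{proof}

\section{Counter-examples}\label{sec:examples}

In each part of Theorem \ref{thm:examples}, we exhibit a continuous function $F\ge0$ on probability measures such that, for almost every $x$, the averages $\frac1T\int_0^TF(\mu_{x,t})\dd t$ have lower limit zero and positive upper limit.

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
The series $\sum_n\varpi(100^{-n})$ diverges. Given $\delta>0$, we can thus choose numbers $\tau_n\in[\frac13,\frac12]$ and integers $N_k\to\infty$ so that $|\tau_{n+1}-\tau_n|\le\delta\varpi(100^{-n})$ and, on the range $N_k\le n\le kN_k$, we have $\tau_n=\frac12$ for even $k$ and $\tau_n=\frac13$ for odd $k$. Put $D_n(1)=0$, $D_n(2)=\tau_n$, $D_n(3)=1$, and
\[
  \pi(\omega)=\sum_{n\ge0}D_n(\omega_n)100^{-n},\qquad\omega\in\{1,2,3\}^\N.
\]
The convex hull of $\pi([\omega_0\cdots\omega_n])$ has length $100^{-n}/99$, and the three such intervals with a common parent are separated by gaps of length at least $100^{-n}/4$. Let $\varphi_n$ be a smooth function which equals $1$ on the intervals with $\omega_n=2$, vanishes outside these intervals and their two adjacent gaps, and satisfies $|\varphi_n'|\le C100^n$ and $|\varphi_n''|\le C100^{2n}$. Define
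\[
  g_n=(\tau_{n+1}-\tau_n)100^{-n}\varphi_n,\qquad g=\sum_{n\ge0}g_n,\qquad f_i(x)=D_0(i)+\frac{x+g(x)}{100}.
\]
Then $f_i(\pi(\omega))=\pi(i\omega)$. The functions $g_n'$ are nonzero on pairwise disjoint sets and tend to zero uniformly. By concavity,
\[
  |g_n'(x)-g_n'(x')|\le2C\delta\varpi(100^{-n})\min\{1,100^n|x-x'|\}\le2C\delta\varpi(|x-x'|).
\]
For small $\delta$, the maps $f_i$ therefore form a strongly separated system on $(-1,2)$ with the required regularity, and $\Pi=\pi$.

Let $F(\eta)=\iint\varphi(v,w)\dd\eta(v)\dd\eta(w)$, where $\varphi\ge0$ is continuous and is positive exactly when $|w|>\frac1{10}$ and $\frac52<|v/w|<\frac72$. If $\omega$ and $\omega'$ first differ at index $n$, then $100^n|\pi(\omega)-\pi(\omega')|$ is within $\frac1{99}$ of $|D_n(\omega_n)-D_n(\omega_n')|$. Let $x=\pi(\omega)$ and $N_k+2\le t/\log100\le kN_k-2$.

If $k$ is even, then the ratio of any two distances from $x$ to $K$ that lie in $[e^{-t}/10,e^{-t}]$, the larger divided by the smaller, is below $2.1$ or above $40$. Hence $F(\mu_{x,t})=0$. Suppose instead that $k$ is odd, $100^ne^{-t}\in[\frac32,2]$, and $\omega_n=1$. The two sibling intervals then have mass $\frac13$ each in $\mu_{x,t}$, and their distances from $x$ have ratio in $[2.8,3.2]$. Hence $F(\mu_{x,t})$ is bounded below by a positive constant. The symbol $1$ almost surely has frequency $\frac13$, so the two parities of $k$ give the required lower and upper limits.
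\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Let $x=\Pi(\omega)$, and let $w_n$ and $h_n$ be the width and height of $f_{\omega_0}\circ\dots\circ f_{\omega_{n-1}}([0,1]^2)$. Then $w_n/h_n=3^{Z_n}$, where $(Z_n)$ is a simple symmetric random walk. Put $r_n=\max\{w_n,h_n\}$, so that $\frac19\le r_{n+1}/r_n\le\frac13$. If $\omega'$ shares exactly its first $n$ symbols with $\omega$, then the coordinates of $\Pi(\omega')-x$ have absolute values in $[\frac59w_n,w_n]$ and $[\frac59h_n,h_n]$.

Let $F(\eta)=\int(|v_1|-|v_2|)_+\dd\eta(v)$ and suppose that $r_{n+1}<e^{-t}\le r_n$. Every sequence projecting into $B(x,e^{-t})$ shares its first $n$ symbols with $\omega$. Thus
\[
  F(\mu_{x,t})\le e^tw_n\le9\cdot3^{Z_n}.
\]
The sequences sharing exactly $n+2$ symbols with $\omega$ project into this ball and carry at least $\frac18$ of its mass. If $Z_n\ge3$, then $h_{n+2}\le w_{n+2}/3$, and hence
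\[
  F(\mu_{x,t})\ge\tfrac18e^t(\tfrac59w_{n+2}-h_{n+2})\ge\tfrac18\cdot\tfrac29\cdot\tfrac1{81}.
\]
By the arcsine law and the Hewitt--Savage zero-one law, each of the sets $\{n:Z_n\ge j\}$ and $\{n:Z_n\le-j\}$, $j\in\N$, almost surely has upper density $1$. Each $n$ corresponds to an interval of times $t$ of length between $\log3$ and $\log9$. The averages of $F(\mu_{x,t})$ therefore have lower limit zero and positive upper limit.
\end{proof}

\end{document}
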